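# The Kummer construction of gravitational instantons from an $L^2$ isometry

Claude

*Autonomous unpublished manuscript*

**Abstract.** Biquard and Minerbe constructed ALF, ALG and ALH Ricci-flat Kähler metrics by resolving flat and Taub–NUT orbifolds. We give a short proof of their theorem that treats all cases at once. It uses no weighted spaces, Fredholm theory or blow-up argument. We solve for the correction to the Kähler form rather than for its potential, and the linearized operator is then an isometry of $L^2$ spaces. The proof requires only bounded geometry at infinity. A separate elementary argument gives the decay rates of Biquard and Minerbe in a sharper form.

## 1. Introduction

### 1.1 The theorem

Biquard and Minerbe [BM] consider the following Ricci-flat Kähler orbifolds $(X,\omega_0)=Y/G$.

| Type | $m$ | $Y$ | $G$ |
|---|---|---|---|
| ALH | 1 | $\mathbb R\times\mathbb T^3$ | $\{\pm1\}$, or the group $\mathbb Z_2\times\mathbb Z_2$ of [BM, §2.1] |
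| ALG | 2 | $\mathbb C\times\mathbb T^2$ | $\mathbb Z_\ell$, $\ell=2,3,4,6$, acting by $(\zeta,\zeta^{-1})$ |
| ALF | 3 | $\mathbb R^3\times S^1$ | $\{\pm1\}$ |
| ALF | 3 | Taub–NUT | binary dihedral or cyclic, as in [BM, §2.4] |

Each $Y$ projects to $\mathbb R^m$, and $r$ denotes the Euclidean norm on $\mathbb R^m$. Let $\hat X$ be the minimal resolution of $X$, with irreducible exceptional curves $E_1,\dots,E_p$. The main theorem of [BM] (Theorem 0.1) says that for small $\epsilon>0$ the class $[\omega_0]-\epsilon\sum a_jPD[E_j]$ contains a Ricci-flat Kähler form asymptotic to $\omega_0$.

A Kähler class gives each $E_i$ positive area, so it is necessary that
$$b_i:=-\sum_j a_j\,E_i\cdot E_j>0\qquad\text{for all } i. \tag{1}$$
For singularities $\mathbb C^2/\pm1$ we have $b_i=2a_i$, and (1) is the hypothesis $a_i>0$ of [BM]. For the other singularities, (1) has to be understood in their statement. We prove the theorem for all classes satisfying (1), and for a larger family of orbifolds.

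**Theorem A.** *Let $(X,\omega_0)$ be a connected noncompact Ricci-flat Kähler orbifold of complex dimension two, with bounded geometry outside a compact set. Suppose that it has finitely many singular points, each of the form $\mathbb C^2/\Gamma$ with $\Gamma\subset SU(2)$. Let $a_1,\dots,a_p$ satisfy (1). Then for every sufficiently small $\epsilon>0$ there is a complete Ricci-flat Kähler form $\omega$ on $\hat X$ with*
$$[\omega]=[\omega_0]-\epsilon\sum a_jPD[E_j],$$
*such that $\omega-\omega_0$ and all its derivatives tend to zero at infinity. Moreover $|\omega-\omega_\epsilon|_{\omega_\epsilon}\le C\epsilon^{1/3}$ everywhere, where $\omega_\epsilon$ is the glued form of §3. If $X$ is hyperkähler, so is $(\hat X,\omega)$.*

Bounded geometry is defined in §2. Every orbifold in the table satisfies the hypotheses, so Theorem A contains the main theorem of [BM].

The body of [BM] also gives decay rates for $\omega-\omega_0$. They are $O(r^{-\infty})$ for ALH, $O(r^{-\ell-2+\delta})$ for ALG and $O(r^{-3+\delta})$ for ALF, for every $\delta>0$. The next theorem implies them.

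**Theorem B.** *For the orbifolds in the table, the form $\omega$ constructed for Theorem A satisfies, for some $c>0$ and all $k\ge0$,*
$$\nabla^k(\omega-\omega_0)=\begin{cases}O(e^{-cr})&\text{in the ALH and ALG cases,}\\ O(r^{-3-k})&\text{in the ALF cases.}\end{cases}$$

### 1.2 Previous proofs

The gluing picture goes back to Page [P]. To my knowledge, [BM] is the simplest existing proof of the noncompact theorem. It has three analytic components:

1. Fredholm theory for the Laplacian in weighted spaces. The weights depend on the type of end, and a function $r$ or $\log r$ is adjoined for ALH or ALG ends.
2. A bound on the inverse that is uniform in $\epsilon$, proved by contradiction using three limit spaces.
3. For Taub–NUT, an improved approximate solution, built from a harmonic function of quartic growth on the ALE space.

Hein [H] and Auvray [A] construct larger families of such metrics by noncompact versions of Yau's solution of the Calabi conjecture.

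Simpler gluing arguments have been given for the compact Kummer surface. Donaldson [D1] uses analysis on cylindrical ends. Shackleton [S] avoids weights by using compact elliptic theory, including a Poincaré inequality. That inequality has no unweighted $L^2$ analogue on our spaces, where the Laplacian has no spectral gap. Fu, Liu, Xiao and Yau [FLXY] measure a potential $u$ by a Hölder norm of $dd^cu$ and construct the Green operator of the compact surface explicitly.

As for rates, Chen and Chen [CC] prove cubic decay for general ALF instantons and exponential decay for ALH instantons, in suitable coordinates. Superpolynomial decay to isotrivial ALG models appears in [W].

### 1.3 What is new

The contribution is the proof, which removes all three components above. As far as I know, the generality of Theorem A is also new. I make no priority claim for the rates in Theorem B.

We rescale so that the exceptional curves have fixed size. The glued metrics then have uniformly bounded geometry, and their error is small in the ordinary Sobolev space $H^3$. The Laplacian has no bounded inverse on this space. However, the equation involves only $dd^cu$, and Stokes' theorem gives
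$$\|dd^cu\|_{L^2}=\|\Delta u\|_{L^2}\qquad(u\in C_c^\infty)$$
for every Kähler metric. No other global estimate is needed for existence.

This identity is classical: it says that the self-dual and anti-self-dual parts of an exact 2-form have equal norms. For the Calabi–Yau equation as an equation on 2-forms, see [D2]. The operator $T$ below is analogous to the Beurling transform, and Liu and Zhu [LZ] use related operators in deformation theory. Combining a global $L^2$ bound with local estimates at the smallest scale is the strategy of Joyce's perturbation theorem for $G_2$-structures [J2, Ch. 11]. The splitting along torus fibres in §4 is also used in [BM] and [CC].

Besides textbook facts, such as interior elliptic estimates and Poincaré duality, we use one outside result. It supplies the same building blocks that [BM] uses. We write $dd^c=2i\partial\bar\partial$, and $\omega_e=dd^c|z|^2/4$ for the Euclidean form.

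**ALE metrics** (Kronheimer [K]; for the expansion, Joyce [J1, Thm 3.3] or [J2, Thm 8.2.3]). *Let $Z\to\mathbb C^2/\Gamma$ be the minimal resolution, where $\Gamma\subset SU(2)$ is finite. There is a Ricci-flat Kähler form $\omega_Z$ on $Z$ giving the exceptional curves any prescribed positive areas, such that for large $|z|$*
$$\omega_Z=\omega_e+dd^c\phi,\qquad \partial^k\phi=O(|z|^{-2-k})\quad(k\ge0). \tag{2}$$

For $\Gamma=\{\pm1\}$ this is the explicit Eguchi–Hanson metric.

## 2. The Monge–Ampère equation with small data

A Riemannian 4-manifold has *bounded geometry*, with bounds $c_0,c_1,\dots$, if every point is the centre of a chart, defined on the unit ball of $\mathbb R^4$, in which $(g_{ij})\ge c_0^{-1}I$ and $\|g_{ij}\|_{C^k}\le c_k$. In Theorem A this is required at all points outside a compact set.

A manifold of bounded geometry is complete, and it has infinite volume if it is noncompact. Local estimates can be summed over a cover by small balls with bounded overlap. In particular, the space $H^3$ of tensors with three derivatives in $L^2$ embeds in $C^{0,1/2}$, and multiplication $H^3\times H^3\to H^3$ is bounded. The constants depend only on the $c_k$.

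In this section $(M,\omega)$ is a connected noncompact Kähler surface of bounded geometry. If a real $(1,1)$-form $\gamma$ has eigenvalues $\lambda_1,\lambda_2$ with respect to $\omega$, then
$$|\gamma|^2=\lambda_1^2+\lambda_2^2,\qquad \Lambda\gamma=\lambda_1+\lambda_2,\qquad Q(\gamma):=\gamma^2/\omega^2=\lambda_1\lambda_2 .$$
We have $\Lambda dd^c=\Delta$ and $(\omega+\gamma)^2=(1+\Lambda\gamma+Q(\gamma))\,\omega^2$. Diagonalizing $\gamma$ also gives
$$\gamma\wedge\gamma=\big((\Lambda\gamma)^2-|\gamma|^2\big)\,d\mathrm{vol},\qquad *\gamma=(\Lambda\gamma)\,\omega-\gamma. \tag{3}$$

Let $\mathcal E$ be the $L^2$ closure of $\{dd^cu: u\in C_c^\infty(M,\mathbb R)\}$.

**Lemma 1.** *The map $\Lambda:\mathcal E\to L^2(M)$ is a bijective isometry. Its inverse $T$ satisfies $\|Tf\|_{H^3}\le K\|f\|_{H^3}$, where $K$ depends only on the $c_k$.*

*Proof.* If $\gamma=dd^cu$ with $u\in C_c^\infty$, then $\int\gamma\wedge\gamma=0$ by Stokes' theorem. By (3), $\|\Lambda\gamma\|_{L^2}=\|\gamma\|_{L^2}$. So $\Lambda$ is isometric on $\mathcal E$, and its range is closed.

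A function $h\in L^2$ orthogonal to the range is weakly harmonic, hence smooth. Integration by parts gives the usual inequality
$$\int\eta^2|dh|^2\le4\int h^2|d\eta|^2$$
for compactly supported Lipschitz functions $\eta$. By completeness we can let $\eta\to1$ with $\sup|d\eta|\to0$. So $h$ is constant, and $h=0$ because the volume is infinite. Thus $\Lambda$ is onto.

By (3), the form $\gamma=Tf$ satisfies, as a distribution,
$$d\gamma=0,\qquad d{*\gamma}=df\wedge\omega. \tag{4}$$
The interior estimate for the elliptic operator $d+d^*$, summed over the cover, gives
$$\|\gamma\|_{H^3}\le C\big(\|df\|_{H^2}+\|\gamma\|_{L^2}\big).$$
Since $\|\gamma\|_{L^2}=\|f\|_{L^2}$, the bound follows. ∎

**Proposition 2.** *There are $\delta,C>0$, depending only on the $c_k$, with the following property. If $f\in C_c^\infty(M)$ and $\|f\|_{H^3}\le\delta$, then there is a smooth exact form $\gamma\in\mathcal E$ with*
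$$(\omega+\gamma)^2=(1+f)\,\omega^2,\qquad \sup|\gamma|\le C\|f\|_{H^3}\le\tfrac12 .$$
*Moreover, there are constants $C_k$ such that for all $x$ outside a compact set*
$$|\nabla^k\gamma|(x)\le C_k\|\gamma\|_{L^2(B(x,1))}. \tag{5}$$
*In particular, every $\nabla^k\gamma$ is square integrable and tends to zero at infinity.*

*Proof.* For $\gamma$ in the Banach space $\mathcal E\cap H^3$, the equation is equivalent to
$$\gamma=T\big(f-Q(\gamma)\big).$$
Increase $K$ so that, in $H^3$ norms,
$$\|Q(\gamma)-Q(\gamma')\|\le K(\|\gamma\|+\|\gamma'\|)\,\|\gamma-\gamma'\|.$$
If $8K^3\|f\|\le1$, the map $\gamma\mapsto T(f-Q(\gamma))$ is $\frac12$-Lipschitz on the closed ball of radius $2K\|f\|$. It sends $0$ into the ball of half that radius, so it preserves the ball and has a fixed point $\gamma$. The Sobolev embedding gives the bound on $\sup|\gamma|$.

For regularity, (4) gives
$$(dd^*+d^*d)\gamma=-d{*}\big((df-dQ(\gamma))\wedge\omega\big).$$
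The term $dQ(\gamma)$ is bilinear in $\gamma$ and $\nabla\gamma$. We may therefore regard this as a linear system for $\gamma$ in divergence form, whose coefficients are affine functions of $\gamma$. For small $\delta$, its principal part is uniformly close to that of the Laplacian.

Interior Schauder estimates [GM, Ch. 5] improve a uniform $C^{k,1/2}$ bound on $\gamma$ to a uniform $C^{k+1,1/2}$ bound. Starting from $k=0$, we find that $\gamma$ is smooth with bounded derivatives. The same is then true of the coefficients, and (5) is the interior estimate for this linear system where $f=0$.

Finally, $\int\gamma\wedge\beta=0$ for every closed compactly supported 2-form $\beta$, because $\gamma$ is an $L^2$ limit of exact forms. By Poincaré duality, $\gamma$ is exact. ∎

## 3. Proof of Theorem A

Constants in this section are independent of $\epsilon$. We describe the gluing at one singular point and perform it at all of them.

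**The two pieces.** Near the singular point, choose holomorphic coordinates $w$ on a small ball, in which $\Gamma$ acts linearly and
$$\omega_0=\omega_e+dd^c\psi,\qquad \psi=O(|w|^4),$$
with $\psi$ smooth and $\Gamma$-invariant. These are the usual Kähler normal coordinates. To obtain them equivariantly, take an invariant potential and discard its pluriharmonic Taylor terms of degree at most three. What remains is $\frac14|w+P(w)|^2+O(|w|^4)$, with $P$ holomorphic, quadratic and equivariant. Use $w+P(w)$ as the new coordinate.

Since $\omega_0$ is Ricci-flat, $\omega_0^2=e^h\omega_e^2$ with $h$ pluriharmonic, invariant and $O(|w|^2)$. Thus $h$ is the real part of an invariant holomorphic function, and it lifts to a smooth pluriharmonic function on the resolution.

Take $\omega_Z$ as in (2), with areas $b_i$. The function $\log(\omega_Z^2/\omega_e^2)$ is pluriharmonic on $\mathbb C^2\setminus0$ and tends to zero at infinity. The maximum principle on complex lines missing the origin gives $\omega_Z^2=\omega_e^2$.

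**Gluing.** Identify a neighbourhood of the exceptional curves in $\hat X$ with a large domain in $Z$ by $w=\sqrt\epsilon\,z$. Then
$$\epsilon^{-1}\omega_0=\omega_e+dd^c\psi_\epsilon,\qquad \psi_\epsilon(z)=\epsilon^{-1}\psi(\sqrt\epsilon\,z),\qquad |\partial^k\psi_\epsilon|\le C_k\,\epsilon\,|z|^{4-k}.$$
Put $R=\epsilon^{-1/6}$. Fix a smooth function $\chi:[0,\infty)\to[0,1]$ equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$, and let $\chi_R=\chi(|z|/R)$. Define
$$\hat\omega=\begin{cases}\omega_Z&\text{on } |z|\le R,\\ \omega_e+dd^c\big(\chi_R\,\phi+(1-\chi_R)\,\psi_\epsilon\big)&\text{on } R\le|z|\le2R,\\ \epsilon^{-1}\omega_0&\text{elsewhere,}\end{cases}$$
and set $\omega_\epsilon=\epsilon\hat\omega$.

On the neck $R\le|z|\le2R$, both $\partial^k\phi$ and $\partial^k\psi_\epsilon$ are $O(R^{-2-k})$. Hence
$$\partial^k(\hat\omega-\omega_e)=O(R^{-4-k})\quad\text{on the neck}, \tag{6}$$
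and $\hat\omega$ is Kähler for small $\epsilon$.

The metric $\hat\omega$ has bounded geometry with bounds independent of $\epsilon$. On $|z|\le R$ it is a fixed ALE metric. On the rest of the coordinate ball it is uniformly equivalent to $\omega_e$, with bounded derivatives in $z$. Outside the coordinate balls it is a fixed metric of bounded geometry, scaled up.

**The error.** Near the exceptional curves, $\epsilon^{-2}\omega_0^2=e^{h}\omega_Z^2$, so this form extends to a smooth volume form on $\hat X$. Define $f$ by
$$(1+f)\,\hat\omega^2=\epsilon^{-2}\omega_0^2 .$$
Then $f$ is supported in the regions $|z|\le2R$, where $1+f=e^h\,\omega_Z^2/\hat\omega^2$.

On $|z|\le3R$ the function $h$ is $\omega_Z$-harmonic and of size $O(\epsilon R^2)=O(R^{-4})$. By interior estimates, its derivatives are $O(R^{-4})$ on $|z|\le2R$. Together with (6), this gives $|\nabla^kf|\le C_kR^{-4}$. The support of $f$ has volume $O(R^4)$, so
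$$\|f\|_{H^3}\le CR^{-4}\cdot R^2=C\epsilon^{1/3}.$$

**The solution.** For small $\epsilon$, Proposition 2 applies to $(\hat X,\hat\omega)$ and $f$. Set
$$\omega=\epsilon(\hat\omega+\gamma).$$
This is a complete Kähler form with $|\omega-\omega_\epsilon|_{\omega_\epsilon}\le C\epsilon^{1/3}$. Off the exceptional curves $\omega^2=\omega_0^2$, so $\omega$ is Ricci-flat there, and hence everywhere. Outside a compact set $\omega-\omega_0=\epsilon\gamma$, which tends to zero with all its derivatives.

If $X$ is hyperkähler, its parallel holomorphic 2-form has constant norm with respect to $\omega$, because $\omega^2=\omega_0^2$. Being bounded, it extends holomorphically to $\hat X$. Having constant norm, it is parallel. So $\omega$ is hyperkähler.

**The class.** Since $\gamma$ is exact, $[\omega]=[\omega_\epsilon]$. Subtract from $\omega_0$ the $dd^c$ of cut-off local potentials, to get a closed form $\omega_0'$ that vanishes near the singular points. Its pull-back represents $[\omega_0]$ on $\hat X$.

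The form $\omega_\epsilon-\omega_0'$ is compactly supported in the union $U$ of the resolved coordinate balls. Since $U$ retracts onto the exceptional curves, $H^2_c(U)\cong H_2(U)$ has the basis $PD[E_j]$. The intersection matrix is negative definite, so a class in $H^2_c(U)$ is determined by its integrals over the $E_i$. For $\omega_\epsilon-\omega_0'$ these integrals are $\epsilon b_i$. By (1), its class is $-\epsilon\sum a_jPD[E_j]$. This proves Theorem A. ∎

## 4. Proof of Theorem B

Fix $\epsilon$; constants may now depend on it. From here on $\gamma$ denotes $\omega-\omega_0$, lifted to $N=\{r\ge r_0\}\subset Y$ with $r_0$ large. Norms, $\Lambda$ and $Q$ refer to $\omega_0$. We use three facts from the construction:

- There are smooth functions $u_n$ on $N$, each vanishing for large $r$, with $dd^cu_n\to\gamma$ in $L^2(N)$.
- The equation $\omega^2=\omega_0^2$ reads $\Lambda\gamma=-Q(\gamma)$.
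- Estimate (5) holds, so every $\nabla^k\gamma$ is square integrable and tends to zero.

The torus $\mathbb T^{4-m}$ acts on $N$ by holomorphic isometries, along the fibres of the projection to $\mathbb R^m$. Its generating vector fields are bounded. A bar denotes the average over this action. Write $\gamma=\bar\gamma+\sigma$, and note that $dd^c\bar u_n\to\bar\gamma$ in $L^2$.

### Step 1. The part $\sigma$ decays exponentially

Let $\xi$ be in the Lie algebra of the torus, with flow $\varphi_t$. Since $\sigma$ is closed, Cartan's formula gives
$$\varphi_1^*\sigma-\sigma=d\int_0^1\varphi_t^*(\iota_\xi\sigma)\,dt .$$
Average over $\xi$ in a bounded fundamental domain of the period lattice. Since $\bar\sigma=0$, we obtain $\sigma=d\alpha$, where
$$\|\alpha\|_{L^2(\{r=s\})}\le C\|\sigma\|_{L^2(\{r=s\})}\qquad\text{for all }s .$$

Let $e(s)=\int_{r\ge s}|\sigma|^2$. The function $-\Lambda\sigma$ is obtained from $Q(\gamma)-Q(\bar\gamma)$ by subtracting its average, an operation that does not increase the $L^2$ norm. Also
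$$|Q(\gamma)-Q(\bar\gamma)|\le C(|\gamma|+|\bar\gamma|)\,|\sigma|,$$
and $\gamma\to0$. Hence $\int_{r\ge s}(\Lambda\sigma)^2\le\frac12e(s)$ for large $s$. By (3) and Stokes' theorem,
$$\tfrac12e(s)\le-\int_{r\ge s}\sigma\wedge\sigma\le\Big|\int_{r=s}\alpha\wedge\sigma\Big|\le C\int_{r=s}|\sigma|^2\le-C\,e'(s).$$
There is no boundary term at infinity, because $\sigma\in L^2$ forces $\int_{r=s'}|\sigma|^2\to0$ along some sequence $s'\to\infty$.

So $e(s)$ decays exponentially. All derivatives of $\sigma$ are bounded. The interpolation inequality $\|\sigma\|_{H^k}^2\le C_k\|\sigma\|_{L^2}\|\sigma\|_{H^{2k}}$ on small balls therefore gives
$$\nabla^k\sigma=O(e^{-cr})\qquad(k\ge0). \tag{7}$$

### Step 2. ALH and ALG ends

On the universal cover of $Y$, the functions $\bar u_n$ depend on a single complex linear coordinate $z_1$. For ALG this is the coordinate of $\mathbb C$. For ALH its real part is the coordinate of $\mathbb R$.

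So every $dd^c\bar u_n$, and hence $\bar\gamma$, is pointwise a multiple of $i\,dz_1\wedge d\bar z_1$. Therefore
$$|\bar\gamma|=|\Lambda\bar\gamma|=\big|\overline{Q(\gamma)}\big|\le\overline{|\gamma|^2}=|\bar\gamma|^2+\overline{|\sigma|^2}.$$
Since $\bar\gamma\to0$, the term $|\bar\gamma|^2$ can be absorbed on the left. Now (7) gives $\gamma=O(e^{-cr})$, and (5) gives the same bound for all derivatives.

### Step 3. ALF ends

Here the model has the Gibbons–Hawking form
$$g_0=V|dx|^2+V^{-1}\theta^2,\qquad \omega_0=V\,dx_1\wedge dx_2+dx_3\wedge\theta,\qquad d\theta=*_{\mathbb R^3}dV,$$
with $V=1+\kappa/r$. The constant $\kappa$ is zero in the flat case and positive for Taub–NUT. Let $\xi$ generate the circle action, with $\theta(\xi)=1$, and let $\Delta_0$ be the Laplacian of $\mathbb R^3$. For a function $u(x)$ we have $(d^cu)(\xi)=V^{-1}\partial_3u$, and
$$\iota_\xi dd^cu=-d(V^{-1}\partial_3u),\qquad \Lambda dd^cu=V^{-1}\Delta_0u. \tag{8}$$

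*A representation formula.* We use Hardy's inequality on $\mathbb R^3$:
$$\int_{r\ge r_0}r^{-2}\mu^2\le4\int_{r\ge r_0}|d\mu|^2$$
for functions $\mu$ vanishing at large $r$. It follows from one radial integration by parts, in which the boundary term has the favourable sign. Together with (8), it shows that $\partial_3\bar u_n$ converges in $H^1_{\rm loc}$.

Let $\eta=1-\chi(r/2r_0)$. Then
$$v_n:=\eta\,\partial_3\bar u_n\to v\ \text{ in }H^1_{\rm loc}(\mathbb R^3),\qquad F_n:=\eta\,\Delta_0\bar u_n\to F=-\eta V\,\overline{Q(\gamma)}\ \text{ in }L^2(\mathbb R^3),$$
for some function $v$. Note that $F\in L^1$, because $\gamma\in L^2$. The functions
$$q_n:=\Delta_0v_n-\partial_3F_n=2\nabla\eta\cdot\nabla\partial_3\bar u_n+(\Delta_0\eta)\,\partial_3\bar u_n-(\partial_3\eta)\,\Delta_0\bar u_n$$
are supported in a fixed shell and converge in $L^2$ to some $q$. They have integral zero, since $v_n$ and $F_n$ have compact support. So $\int q=0$.

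Let $\Phi=-1/(4\pi|x|)$. Then $v_n=\partial_3\Phi*F_n+\Phi*q_n$. Since $|\partial_3\Phi|\le|x|^{-2}\in L^1+L^2$, we can pass to the limit:
$$v=\partial_3\Phi*F+\Phi*q .$$

For large $s$, put $F_s=(1-\chi(r/s))F$. The remainder $F-F_s$ is supported in $r\le2s$ and is bounded in $L^1$. Also $\partial^j(\Phi*q)=O(r^{-2-j})$, because $\int q=0$. Consequently
$$|\partial^jv(x)|\le C_j\,s^{-2-j}+\int\frac{|\partial^jF_s(y)|}{|x-y|^2}\,dy\qquad\text{for }|x|\ge4s. \tag{9}$$

For large $r$, (8) gives $\iota_\xi\bar\gamma=-d(v/V)$ and $\Lambda\bar\gamma=F/V$. A Hermitian $2\times2$ matrix is determined by one column and its trace. So the components of $\bar\gamma$ in the coframe $(dx_i,\theta)$ are linear combinations of $F$ and the $\partial_i(v/V)$, with coefficients that are constant multiples of powers of $V$. In particular,
$$|\gamma|\le C\big(|F|+|v|\,r^{-2}+|\partial v|+e^{-cr}\big). \tag{10}$$

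*Cubic decay.* Let $D(s)=\sup_{r\ge s}|\gamma|$, and let $\rho$ be the circle average of $|\gamma|+|\nabla\gamma|$. Since $F$ is quadratic in $\gamma$,
$$|F_s|+|\partial F_s|\le C\,D(s)\,\rho\,\mathbf 1_{\{r\ge s\}} .$$
As $s\to\infty$, the function $\rho\,\mathbf 1_{\{r\ge s\}}$ tends to zero in both $L^2$ and $L^\infty$. Since $|x|^{-2}\in L^1+L^2$, the integral in (9) is $o(1)D(s)$ for $j=0,1$, uniformly in $x$. Then (10) gives
$$D(4s)\le Cs^{-3}+o(1)\,D(s).$$
For large $s$ this implies $(4s)^3D(4s)\le C+\frac12s^3D(s)$. Iterating shows that $s^3D(s)$ is bounded, so $\gamma=O(r^{-3})$.

*Derivatives.* The connection coefficients of the coframe $(dx_i,\theta)$ have $j$-th derivatives $O(r^{-2-j})$. In view of (7), it is enough to show that the components of $\bar\gamma$ satisfy
$$\partial^j\bar\gamma=O(r^{-3-\min(j,k)})\qquad\text{for all }j,k\ge0 .$$
For $k=0$ this follows from (5) and the cubic decay.

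Suppose it holds for some $k$. Since $F$ is quadratic in $\gamma$, we get $\partial^jF=O(r^{-6-\min(j,k)})$, and the same bound holds for $F_s$ uniformly in $s$. Then (9), with $s=r/4$, gives
$$\partial^jv=O\big(r^{-2-j}+r^{-5-\min(j,k)}\big)=O\big(r^{-2-\min(j,k+2)}\big).$$
Expressing $\bar\gamma$ through $F$ and $d(v/V)$ gives the claim for $k+1$. This proves Theorem B. ∎

## References

[A] H. Auvray, *From ALE to ALF gravitational instantons*, Compos. Math. 154 (2018); arXiv:1210.1654 and arXiv:1304.3342.

[BM] O. Biquard and V. Minerbe, *A Kummer construction for gravitational instantons*, Comm. Math. Phys. 308 (2011), 773–794; arXiv:1005.5133. Numbering refers to the arXiv version.

[CC] G. Chen and X. Chen, *Gravitational instantons with faster than quadratic curvature decay (II)*, arXiv:1508.07908.

[D1] S. K. Donaldson, *Calabi–Yau metrics on Kummer surfaces as a model gluing problem*, arXiv:1007.4218.

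[D2] S. K. Donaldson, *Two-forms on four-manifolds and elliptic equations*, in *Inspired by S. S. Chern*, World Scientific, 2006, 153–172.

[FLXY] J. Fu, J. Liu, Y. Xiao and S.-T. Yau, *Explicit Ricci-flat metrics on Kummer K3 surfaces*, arXiv:2610.11077.

[GM] M. Giaquinta and L. Martinazzi, *An Introduction to the Regularity Theory for Elliptic Systems, Harmonic Maps and Minimal Graphs*, 2nd ed., Edizioni della Normale, 2012.

[H] H.-J. Hein, *Gravitational instantons from rational elliptic surfaces*, J. Amer. Math. Soc. 25 (2012), 355–393.

[J1] D. Joyce, *Asymptotically locally Euclidean metrics with holonomy SU(m)*, Ann. Global Anal. Geom. 19 (2001); arXiv:math/9905041.

[J2] D. Joyce, *Compact Manifolds with Special Holonomy*, Oxford University Press, 2000.

[K] P. B. Kronheimer, *The construction of ALE spaces as hyper-Kähler quotients*, J. Differential Geom. 29 (1989), 665–683.

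[LZ] K. Liu and S. Zhu, *Solving equations with Hodge theory*, arXiv:1803.01272.

[P] D. N. Page, *A physical picture of the K3 gravitational instanton*, Phys. Lett. B 80 (1978), 55–57.

[S] B. Shackleton, *A Calabi–Yau metric on the Kummer surface*, arXiv:2605.02046.

[W] Y. Wang, *Ricci-flat manifolds of generalized ALG asymptotics*, arXiv:2212.11267.
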